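\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\Sym}{\mathrm{Sym}_0}
\newcommand{\dx}[1]{\,\mathrm{d}#1}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\title{Grandjean--Cano lines in cholesteric liquid crystals: optimal helices,
effective energy and the transition to thick lines}
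\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the Grandjean--Cano texture of a cholesteric wedge from the
three dimensional Landau-de Gennes energy, with no symmetry assumption and no
ansatz. First we show by a calibration that, in a thick cell with planar
anchoring, the helix is the unique global minimizer of the Oseen-Frank energy
in its topological class. The admissible twist mismatch can be taken
arbitrarily close to the optimal value $\pi$. We then compute the
$\Gamma$-limit for cells of slowly varying thickness. It sees the parity of the
number of half turns and the length of the lines across which this parity
changes. In a wedge these lines are straight and obey Cano's law, exactly for all
but finitely many of them and within $3.2\%$ of their spacing for the others. They
give way to thick lines at a critical thickness, which we determine
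asymptotically with its sharp constant.
\end{abstract}

\section*{Introduction}

In a cholesteric liquid crystal the molecules tend to align with a direction
$\pm\nn$ which rotates about a perpendicular axis, making one turn over a
distance $p$ called the pitch. We refer to \cite{dGP} for the physical
background. If the material is confined between two plates that impose the same
horizontal direction, the helix has to make a whole number of half turns, and in
general this is incompatible with its pitch.

The resulting pattern is one of the oldest in the subject. In a wedge, Grandjean
\cite{Gr} observed a series of parallel lines. According to Cano \cite{Cano},
they separate zones with $m$ and $m+1$ half turns and lie where the thickness is
$(m+\frac12)\frac p2$. This law is a standard way of measuring $p$. Further from
the apex these \emph{thin} lines are replaced by \emph{thick} ones, which are
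twice as far apart and have no singular core \cite{KF,SL}.

The classical explanation assumes that the director is a planar helix in each
zone, and compares the energies of such helices with those of model defects
\cite{KF,SL}. This assumption is a real issue. The energy is not convex, tilted
helices cost nothing in the bulk, and a sufficiently dilated helix loses its
stability to undulations (the Helfrich-Hurault effect \cite{dGP}).

Few mathematical results address this question. Bedford \cite{Be1} proved that
one dimensional states are global minimizers in a cell with homeotropic or
hybrid anchoring when the pitch is long. For these cells he describes the search
for minimizers at high chirality as completely open
\cite[Section~9]{Be2}. The stability of helices between planar plates under
small perturbations is studied in \cite{KS}. Golovaty, Novack and Sternberg
\cite{GNS} obtain a $\Gamma$-limit with twist and jump terms for a one
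dimensional model, and thin nematic films are treated in \cite{GMS,No}. We know
of no earlier proof that a helix with many turns minimizes the energy of a cell
whose thickness does not match the pitch, nor of a rigorous derivation of the
lines.

In this work we consider the energy
\[
 \int \frac12|\nabla Q|^2+\frac2h\,Q:\curl Q+\frac{s_*^2}{h^2}
 +\frac1{\xi^2}f(Q)
\]
on the cell $\{x\in\omega,\ 0<z<h\,d(x)\}$. Here $2\pi h$ is the pitch, $\xi$ is
the size of a defect core and $d$ is the reduced thickness. We prove the
following.
\begin{enumerate}
\item In the Oseen-Frank theory the helix with $m$ half turns is the unique
global minimizer whenever its total twist differs from the natural one by at
most $a_0<\pi$ and $m$ is large (Theorem~\ref{thm:helix}).
\item If $h|\ln\xi|\to\beta\in(0,\infty)$, the rescaled energy converges to
\[
 \E_0(F)=\int_{\omega\setminus F}W_0(d)\dx x+\int_F W_1(d)\dx x
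 +\frac\pi2\beta\,|D\chi_F|(\omega),
\]
where $F$ is the region with an odd number of half turns
(Theorem~\ref{thm:gamma}).
\item In a wedge, the minimizers of $\E_0$ have straight thin lines. For small
$\beta$ their number is $(1+o(1))\,\pi/(2\beta)$. Beyond them the number of half
turns increases in steps of two (Theorem~\ref{thm:wedge} and
Corollary~\ref{cor:min}).
\end{enumerate}
One point is left open. We obtain Cano's position exactly for the first line and
for all lines of index $m\ge m_0$. For the finitely many others we prove it only
up to an error smaller than $3.2\%$ of the spacing.

The logarithmic scaling, and the technique of reading an orientation along one
dimensional fibres and charging its jumps with the cost of a disclination, were
used for nematic colloids by Alouges, Chambolle and Stantejsky \cite{ACS}. For a
cholesteric the fibres cannot be minimized separately, because the chiral term
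couples them. We therefore need a three dimensional cell problem, which we treat
with the blow-up method of \cite{FM}, in the spirit of the homogenization of
manifold valued maps \cite{BM}. Our calibration combines the classical Riccati
equation of field theory with divergence identities similar to the entropies of
the eikonal equation \cite{DKMO}.

The paper is organized as follows. Section~1 contains the definitions and the
known results that we use, and Section~2 the scaling and the statements. In
Section~3 we study the cell problem and prove the minimality of the helix. The
lower and upper bounds occupy Sections~4 and~5. The last section deals with the
limit problem in a wedge.

\section{Definitions and preliminaries}

We begin with the order parameter and the bulk potential.

\begin{definition}
Let $\Sym$ be the space of symmetric traceless $3\times3$ matrices. For
$\mathsf a,\mathsf b,\mathsf c>0$ let
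\[
 f(Q)=f_0-\frac{\mathsf a}2\tr Q^2-\frac{\mathsf b}3\tr Q^3
 +\frac{\mathsf c}4(\tr Q^2)^2,
\]
with $f_0$ such that $\min f=0$. We write
$Q:\curl Q=\sum\varepsilon_{ikl}Q_{ij}\partial_kQ_{lj}$.
\end{definition}

It is well known, see \cite{Can}, that for some $s_*>0$ the zero set of $f$ is
\[
 \N=\{\mathbf Q(\nn):\nn\in\Sph^2\}\cong\R P^2,\qquad
 \mathbf Q(\nn)=s_*\big(\nn\otimes\nn-\tfrac13\mathrm{Id}\big).
\]
We fix $\delta_0>0$ such that the nearest point projection $\Pi$ onto $\N$ is
smooth on $\{\dist(\cdot,\N)\le\delta_0\}$. On this set $f\le C\dist^2(\cdot,\N)$,
and on all of $\Sym$
\begin{equation}\label{eq:f}
 \dist^2(Q,\N)\le Cf(Q),\qquad |Q|^4\le C(1+f(Q)).
\end{equation}
For $Q=\mathbf Q(\nn)$ one has $\frac12|\nabla Q|^2=s_*^2|\nabla\nn|^2$ and
$Q:\curl Q=s_*^2\,\nn\cdot\curl\nn$.

The next proposition collects the results that we take from the literature.

\begin{proposition}\label{prop:known}
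\begin{enumerate}
\item \cite{BZ} Every $Q\in H^1(U,\N)$ on a rectangular box $U\subset\R^3$ is of
the form $\mathbf Q(\nn)$ with $\nn\in H^1(U,\Sph^2)$.
\item \cite{HKL} If $U\subset\R^3$ is a bounded Lipschitz domain and
$\mathbf u\in H^1(U,\R^3)$ has an $\Sph^2$-valued trace, there is
$\nn\in H^1(U,\Sph^2)$ with the same trace and
$\int_U|\nabla\nn|^2\le C\int_U|\nabla\mathbf u|^2$. The constant $C$ is absolute.
\item \cite{Can}, see also \cite{ACS}. Let $B_R\subset\R^2$ and $0<\xi<R/2$. If
$Q\in H^1(B_R,\Sym)$ is $\N$-valued on $B_R\setminus B_{R/2}$ and its trace is a
non-contractible loop in $\N$, then
\[
 \int_{B_R}\frac12|\nabla Q|^2+\frac1{\xi^2}f(Q)\ge\frac\pi2s_*^2\ln\frac R\xi-C.
\]
\item \cite[Remark~3.43]{AFP} If $F$ has finite perimeter in a bounded Lipschitz
domain $\omega\subset\R^2$, there are smooth open sets $G_j\subset\R^2$ with
$\chi_{G_j}\to\chi_F$ in $L^1(\omega)$ and
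$\mathcal H^1(\partial G_j\cap\overline\omega)\to|D\chi_F|(\omega)$.
\end{enumerate}
\end{proposition}

We now introduce the problem in a flat cell of unit thickness. The parameter $t$
below is the natural twist angle across the cell.

\begin{definition}
Let $C_L=(0,L)^2\times(0,1)$, with vertical variable $\zeta$. For $t\ge0$ and
$\nn\in H^1(C_L,\Sph^2)$ let
\[
 J_t(\nn)=\fint_{C_L}|\nabla\nn|^2+2t\,\nn\cdot\curl\nn+t^2 .
\]
We say that $\nn$ has \emph{parity} $\sigma\in\{0,1\}$ if $\nn=\ee_1$ on
$\{\zeta=0\}$ and $\nn=(-1)^\sigma\ee_1$ on $\{\zeta=1\}$. Let $\A_\sigma(L)$ be
the set of such fields whose traces on opposite lateral faces agree. We set
\[
 V_\sigma(t)=\inf_{L>0}\ \inf_{\nn\in\A_\sigma(L)}J_t(\nn),\qquad
 W_\sigma(t)=\frac{V_\sigma(t)}t\quad(t>0).
\]
The indices of $\A$, $V$ and $W$ are read modulo $2$.
\end{definition}

The helix $\nn_m(\zeta)=(\cos\pi m\zeta,\sin\pi m\zeta,0)$ belongs to $\A_m(L)$.
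It satisfies $\curl\nn_m=-\pi m\,\nn_m$ and $J_t(\nn_m)=(\pi m-t)^2$. The
difference $|\nabla\nn|^2-(\Div\nn)^2-|\curl\nn|^2$ is a null Lagrangian which
vanishes on helices. Hence
\begin{equation}\label{eq:frank}
 J_t(\nn)=\fint_{C_L}(\Div\nn)^2+|\curl\nn+t\nn|^2
 \qquad\text{for }\nn\in\A_\sigma(L).
\end{equation}
The integrand in the definition of $J_t$ lies between
$\frac12|\nabla\nn|^2-Ct^2$ and $C(|\nabla\nn|^2+t^2)$. This allows us to change
the lateral boundary values at little cost.

\begin{lemma}\label{lem:glue}
Let $t\le T$ and $L\ge16$, and let $\nn\in H^1(C_L,\Sph^2)$ have parity $\sigma$.
There is $\nn'\in\A_\sigma(L)$, equal to $\nn_\sigma$ on $\partial C_L$, such that
$|\{\nn'\ne\nn\}|\le4L^{3/2}$ and
\[
 J_t(\nn')\le J_t(\nn)+C_TL^{-1/2}\Big(1+\fint_{C_L}|\nabla\nn|^2\Big).
\]
\end{lemma}

\begin{proof}
Let $r$ be the distance to the lateral boundary and $N=\lfloor\sqrt L\rfloor$.
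One of the layers $S=\{j-1<r<j\}$, $1\le j\le N$, satisfies
$\int_S|\nabla\nn|^2\le N^{-1}\int_{C_L}|\nabla\nn|^2$. On $S$ the map
$\mathbf u=(r-j+1)\nn+(j-r)\nn_\sigma$ has an $\Sph^2$-valued trace, and
$|\nabla\mathbf u|\le|\nabla\nn|+C$. We define $\nn'$ on $S$ by applying
Proposition~\ref{prop:known}.2 to $\mathbf u$. We set $\nn'=\nn_\sigma$ on
$\{r\le j-1\}$ and $\nn'=\nn$ on $\{r\ge j\}$. Since $|\{r<j\}|\le4LN$, the
estimate follows from the two bounds on the integrand.
\end{proof}

\section{Scaling and statement of results}

Consider a cholesteric with elastic constant $K$ and pitch $p=2\pi/q$. Its
Landau-de Gennes energy density in the one constant approximation is
\[
 K\big(\tfrac12|\nabla Q|^2+2q\,Q:\curl Q+s_*^2q^2\big)+f(Q).
\]
We measure lengths in units of the horizontal scale $\ell$ on which the thickness
varies, and put $h=1/(q\ell)$ and $\xi=\sqrt K/\ell$. After division by $K\ell$
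this gives the energy written in the introduction. We assume that
$\omega\subset\R^2$ is a bounded Lipschitz domain and that $d\in C^1(\R^2)$ is
positive on $\overline\omega$. Thus $d$ is $2\pi/p$ times the physical thickness.

To work on a fixed domain, let $P(x,\zeta)=Q(x,hd(x)\zeta)$ and
\begin{equation}\label{eq:gradh}
 \nabla_hP=hd\,\nabla Q=\big(hd\,\nabla_xP-h\zeta\,\partial_\zeta P\,\nabla d,\
 \partial_\zeta P\big),
\end{equation}
with $\curl_h$ defined accordingly. The energy multiplied by $h/s_*^2$ becomes
$\E_h(P)=\int_\omega e_h\dx x$, where
\begin{equation}\label{eq:eh}
 e_h(x)=\frac1{s_*^2d}\int_0^1\frac12|\nabla_hP|^2+2d\,P:\curl_hP+s_*^2d^2
 +\frac{h^2d^2}{\xi^2}f(P)\dx\zeta .
\end{equation}
The admissible class is
\[
 \A=\big\{P\in H^1(\omega\times(0,1),\Sym):
 P=\mathbf Q(\ee_1)\text{ for }\zeta=0,1\big\}.
\]
For almost every $x$ the fibre $P(x,\cdot)$ is a continuous loop. We denote by
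$F(P)$ the set of those $x$ for which this loop stays at distance less than
$\delta_0$ from $\N$ and $\Pi\circ P(x,\cdot)$ is not contractible.

Our first result concerns the flat cell.

\begin{theorem}\label{thm:helix}
For every $a_0\in(0,\pi)$ there are $\varepsilon_0,c_0>0$ with the following
property. If $m\ge1$ and
\[
 |t-\pi m|\le\alpha_m:=\min\{a_0,\varepsilon_0m\},
\]
then for all $L>0$ and all $\nn\in\A_m(L)$
\[
 J_t(\nn)\ge(t-\pi m)^2+c_0\fint_{C_L}|\nn-\nn_m|^2 .
\]
In particular $\nn_m$ is the unique minimizer and $V_m(t)=(t-\pi m)^2$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item The bound $\pi$ is optimal, since for $|t-\pi m|>\pi$ one of the helices
$\nn_{m\pm2}\in\A_m(L)$ has less energy.
\item The helix is then also the unique minimizer of the Oseen-Frank energy
\[
 \fint K_1(\Div\nn)^2+K_2(\nn\cdot\curl\nn+t)^2+K_3|\nn\times\curl\nn|^2
\]
for all $K_1,K_3\ge K_2>0$. Indeed, by \eqref{eq:frank} this energy is at least
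$K_2J_t(\nn)$, with equality for helices.
\end{enumerate}
\end{remark}

The second result identifies the effective energy.

\begin{theorem}\label{thm:gamma}
Let $h,\xi\to0$ along a sequence with $h|\ln\xi|\to\beta\in(0,\infty)$. Set
$\tau=\frac\pi2\beta$ and
\[
 \E_0(F)=\int_\omega W_{\chi_F(x)}(d(x))\dx x+\tau|D\chi_F|(\omega).
\]
\begin{enumerate}
\item Compactness: If $P_h\in\A$ and $\E_h(P_h)\le C$, then along a subsequence
$\chi_{F(P_h)}\to\chi_F$ in $L^1(\omega)$ for a set $F$ of finite perimeter.
\item $\Gamma$-liminf: If $P_h\in\A$ and $\chi_{F(P_h)}\to\chi_F$ in
$L^1(\omega)$, then $\liminf\E_h(P_h)\ge\E_0(F)$.
\item $\Gamma$-limsup: For every $F\subset\omega$ of finite perimeter there are
$P_h\in\A$ with $\chi_{F(P_h)}\to\chi_F$ in $L^1(\omega)$ and
$\limsup\E_h(P_h)\le\E_0(F)$.
\end{enumerate}
\end{theorem}

For minimizers we also recover the texture between the lines. Given
$a_0\in(0,\pi)$ and $F$, define the pairwise disjoint sets
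\begin{equation}\label{eq:Zm}
 Z_m=\{x\in\omega:\ |d(x)-\pi m|\le\alpha_m,\ \chi_F(x)\equiv m\bmod2\},
 \qquad m\ge1 .
\end{equation}

\begin{corollary}\label{cor:min}
In the regime of Theorem~\ref{thm:gamma}, let $P_h$ minimize $\E_h$ in $\A$. Along
a subsequence $\chi_{F(P_h)}\to\chi_F$ in $L^1(\omega)$, where $F$ minimizes
$\E_0$. Moreover $e_h\dx x$ converges weakly$^*$ to
$W_{\chi_F}(d)\dx x+\tau|D\chi_F|$, and $P_h\to\mathbf Q(\nn_m)$ in
$L^2(Z_m\times(0,1))$ for every $m\ge1$.
\end{corollary}

Finally we consider a wedge of slope $h$, that is
\begin{equation}\label{eq:wedge}
 \omega=(d_0,d_1)\times(0,1),\qquad d(x)=x_1,\qquad 0<d_0<\tfrac\pi2<d_1 .
\end{equation}

\begin{theorem}\label{thm:wedge}
There are universal numbers $t_0<t_1<\dots$ and $m_0\in\mathbb N$ with
\begin{equation}\label{eq:cano}
 \big|t_m-(m+\tfrac12)\pi\big|<\tfrac1{10}\ \text{ for all }m,\qquad
 t_m=(m+\tfrac12)\pi\ \text{ for }m=0\text{ and }m\ge m_0,
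\end{equation}
such that every minimizer $F$ of $\E_0$ in the wedge \eqref{eq:wedge} has the
following properties.
\begin{enumerate}
\item The function $\chi_F$ depends on $x_1$ only and can jump only at the points
$t_m$. If it jumps at $t_m$, its value to the left of $t_m$ is $m\bmod2$.
\item If $d_0,d_1$ are fixed and $\beta$ is small enough, $\chi_F$ jumps at every
$t_m<d_1$.
\item Let $m_c=\pi/(2\beta)$ and $\theta\in(0,1)$. If $\beta<\beta_0(\theta,d_0)$
and $d_1\ge2\pi m_c$, then $\chi_F$ jumps at every $t_m$ with
$m\le(1-\theta)m_c$, and at no $t_m$ with $m\ge(1+\theta)m_c$.
\end{enumerate}
\end{theorem}

\section{The cell problem}

In this section we first bound $V_\sigma$ for all thicknesses by averaging in the
horizontal variables. Then we construct the calibration which proves
Theorem~\ref{thm:helix}.

\subsection{Bounds for every thickness}

\begin{proposition}\label{prop:cell}
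Let $\delta=\dist(t,\pi\sigma+2\pi\mathbb Z)\in[0,\pi]$.
\begin{enumerate}
\item $4\sin^2(\delta/2)\le V_\sigma(t)\le\delta^2$.
\item The function $V_\sigma(t)-t^2$ is concave. In particular $W_\sigma$ is
continuous on $(0,\infty)$.
\item $V_0(\pi/2)=V_1(\pi/2)=\pi^2/4$.
\item $W_{\sigma+1}(t+\pi)\le W_\sigma(t)$ for $t>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Helices give the upper bound in 1. For the lower bound let $\nn\in\A_\sigma(L)$,
and let $M(\zeta)\in\mathbb C$ be the horizontal average of $n_1+in_2$. The first
two components of $\curl\nn+t\nn$ have horizontal average $iM'+tM$. By
\eqref{eq:frank} and Jensen's inequality,
\[
 J_t(\nn)\ge\int_0^1\big|(e^{-it\zeta}M)'\big|^2\dx\zeta
 \ge\big|(-1)^\sigma e^{-it}-1\big|^2=4\sin^2(\delta/2).
\]

The second claim holds because $V_\sigma(t)-t^2$ is an infimum of affine
functions.

For the third we argue as in \cite{Be1}. Let $k=\pi\sigma$ and
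$\mathbf v=\nn-\nn_\sigma$. We have
$-\Delta\nn_\sigma+2t\curl\nn_\sigma=(k^2-2tk)\nn_\sigma$ and
$2\nn_\sigma\cdot\mathbf v=-|\mathbf v|^2$. Therefore
\[
 J_t(\nn)-J_t(\nn_\sigma)=\fint|\nabla\mathbf v|^2+2t\,\mathbf v\cdot\curl\mathbf v
 +(2tk-k^2)|\mathbf v|^2 .
\]
For $t=\pi/2$ the last term vanishes. The rest is non-negative, since
$\|\curl\mathbf v\|_2\le\|\nabla\mathbf v\|_2$ and
$\pi\|\mathbf v\|_2\le\|\nabla\mathbf v\|_2$.

For the last claim, extend $\nn\in\A_\sigma(L)$ periodically and dilate it by the
factor $t$. We get a field on $\R^2\times(0,t)$ whose energy
$\int|\nabla\nn|^2+2\nn\cdot\curl\nn+1$ per unit area is $J_t(\nn)/t$. Continue
it for $t<z<t+\pi$ by $(-1)^\sigma(\cos(z-t),\sin(z-t),0)$. This costs nothing and
changes the parity. Scaling back to unit thickness gives a competitor for
$V_{\sigma+1}(t+\pi)$ with energy $(t+\pi)J_t(\nn)/t$.
\end{proof}

\subsection{A calibration for the helix}

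We bound the two squares in \eqref{eq:frank} from below by affine functions whose
linear part is a null Lagrangian. This reduces Theorem~\ref{thm:helix} to the
minimization of an explicit function on $\Sph^2$. The inequality for this
function holds on average over rotations about $\ee_3$. A corrector of size $1/m$
makes it hold pointwise.

\begin{proof}[Proof of Theorem~\ref{thm:helix}]
Let $k=\pi m$, $a=k-t$ and $\alpha=\alpha_m$, so that $|a|\le\alpha$. The number
$\varepsilon_0\le1$ is chosen at the end. All constants depend on $a_0$ only. We
use the direct orthonormal frame $\mathbf b_1=\nn_m$,
$\mathbf b_2=\ee_3\times\nn_m$, $\ee_3$, and write
\[
 \nn=u\,\mathbf b_1+v\,\mathbf b_2+w\,\ee_3,\qquad\pp=(u,v,w),\qquad
 \mathbf o=(1,0,0).
\]
Let $r=|\pp-\mathbf o|=|\nn-\nn_m|$. Then $r^2=2(1-u)$.

\textit{Step 1 (Reduction to a pointwise inequality):}
Let $\gamma(\zeta)$ and $\varphi(\zeta,\pp)$ be smooth functions with
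\begin{equation}\label{eq:contact}
 \varphi(\zeta,\mathbf o)=0,\qquad
 \nabla_\pp\varphi(\zeta,\mathbf o)=(0,0,\gamma(\zeta)).
\end{equation}
Identifying vectors with their components in the frame, we set
\[
 \mathbf A=-a\,\mathbf b_1+\gamma\,\mathbf b_2,\qquad
 \Lambda=\mathbf A+\pp\times\nabla_\pp\varphi,\qquad
 \mathbf R=\curl\nn+t\nn .
\]
Since $\mathbf b_1'=k\mathbf b_2$, $\mathbf b_2'=-k\mathbf b_1$ and
$\curl\mathbf A=\ee_3\times\mathbf A'$, we have
$\curl\mathbf A+t\mathbf A=(a^2-\gamma')\mathbf b_1-a\gamma\,\mathbf b_2$. Hence
\[
 \mathbf A\cdot\mathbf R=\Div(\nn\times\mathbf A)+(a^2-\gamma')u-a\gamma v .
\]
For a unit field, $(\nn\cdot\nabla)\nn=-\nn\times\mathbf R$. For fixed $\nn$, the
$\zeta$-derivatives of $u$ and $v$ are $kv$ and $-ku$. The chain rule therefore
gives
\[
 \varphi\Div\nn+(\pp\times\nabla_\pp\varphi)\cdot\mathbf R
 =\Div(\varphi\,\nn)
 -w\big(\partial_\zeta\varphi+k(v\partial_u-u\partial_v)\varphi\big).
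\]
Combining the two identities with $|\mathbf R-\Lambda|^2+(\Div\nn-\varphi)^2\ge0$,
we find
\begin{equation}\label{eq:calib}
 (\Div\nn)^2+|\mathbf R|^2\ge2\Div(\nn\times\mathbf A+\varphi\,\nn)+\Phi(\zeta,\pp),
\end{equation}
where
\[
 \Phi=2(a^2-\gamma')u-2a\gamma v
 -2w\big(\partial_\zeta\varphi+k(v\partial_u-u\partial_v)\varphi\big)
 -|\Lambda|^2-\varphi^2 .
\]
The integral of the divergence is the same for all $\nn\in\A_m(L)$. For
$\nn=\nn_m$, \eqref{eq:contact} gives $\Lambda=-a\nn_m=\mathbf R$ and
$\varphi=0=\Div\nn_m$, so that \eqref{eq:calib} is an equality. It follows that
\begin{equation}\label{eq:reduction}
 J_t(\nn)-a^2\ge\fint_{C_L}\Phi(\zeta,\pp)-\Phi(\zeta,\mathbf o).
\end{equation}

\textit{Step 2 (Choice of $\gamma$ and $\varphi$):}
Let $\kappa=(\pi/a_0)^{1/2}>1$ and $b=\kappa\alpha$. Then
$b\le\sqrt{\pi a_0}<\pi$, so
\[
 \gamma(\zeta)=b\tan\big(b(\zeta-\tfrac12)\big)
\]
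is smooth on $[0,1]$ and solves $\gamma'=\gamma^2+b^2$. It satisfies
\begin{equation}\label{eq:gamma}
 |\gamma|\le C\alpha^2,\qquad0<\gamma'\le C_1\alpha^2,\qquad
 |\gamma''|\le C\alpha^4 .
\end{equation}
With $c=(\kappa^2-1)/2$ we have $b^2-a^2\ge2c\alpha^2$. Fix a smooth odd function
$\psi(w)$ such that $\psi(w)=w$ near $0$, $|\psi'|\le1$ and $|\psi|\le c/C_1$.
Define
\[
 \varphi=\gamma\psi(w)+\frac1k\varphi_1,\qquad
 \varphi_1=a\gamma\,\frac{\psi'-1}w\,u
 +\Big(\gamma'\psi-\gamma^2\,\frac{\psi'-1}w\Big)v .
\]
Near $w=0$ we have $\varphi_1=\gamma'wv$. Thus $\varphi$ is smooth and
\eqref{eq:contact} holds. By \eqref{eq:gamma}, on $\Sph^2$,
\begin{equation}\label{eq:phi1}
 |\varphi_1|+|\nabla_\pp\varphi_1|\le C\alpha^2r,\qquad
 |\partial_\zeta\varphi_1|\le C\alpha^3r .
\end{equation}

\textit{Step 3 (The leading order):}
We have $\Lambda=\Lambda_0+k^{-1}\pp\times\nabla_\pp\varphi_1$ with
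$\Lambda_0=(-a+\gamma\psi'v,\ \gamma-\gamma\psi'u,\ 0)$. The terms of $\Phi$ which
carry no factor $1/k$ add up to
\[
 \Phi_0=2(a^2-\gamma')u-2a\gamma v-2\gamma'w\psi
 -2w(v\partial_u-u\partial_v)\varphi_1-|\Lambda_0|^2-\gamma^2\psi^2 .
\]
On $\Sph^2$,
\begin{align*}
 |\Lambda_0|^2&=a^2+\gamma^2-2a\gamma\psi'v-2\gamma^2\psi'u
 +\gamma^2\psi'^2(1-w^2),\\
 -2w(v\partial_u-u\partial_v)\varphi_1&=-2a\gamma(\psi'-1)v
 +2\big(\gamma'w\psi-\gamma^2(\psi'-1)\big)u .
\end{align*}
The terms in $v$ cancel. The coefficient of $u$ is
$2(a^2-\gamma'+\gamma^2+\gamma'w\psi)=-2(b^2-a^2-\gamma'w\psi)$. Hence
\[
 \Phi_0(\zeta,\pp)-\Phi_0(\zeta,\mathbf o)=2(1-u)\big(b^2-a^2-\gamma'w\psi\big)
 +\gamma^2\big(1-\psi'^2(1-w^2)-\psi^2\big).
\]
The last bracket is non-negative because $|\psi'|\le1$ and $|\psi|\le|w|$. Since
$\gamma'w\psi\le c\alpha^2$, we obtain
\begin{equation}\label{eq:leading}
 \Phi_0(\zeta,\pp)-\Phi_0(\zeta,\mathbf o)\ge c\alpha^2r^2 .
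\end{equation}

\textit{Step 4 (The remainder):}
We have
\[
 \Phi-\Phi_0=-\frac2k\Big(w\,\partial_\zeta\varphi_1
 +\Lambda_0\cdot(\pp\times\nabla_\pp\varphi_1)+\gamma\psi\varphi_1\Big)
 -\frac1{k^2}\Big(|\pp\times\nabla_\pp\varphi_1|^2+\varphi_1^2\Big).
\]
In the scalar product we may replace $\Lambda_0$ by $\Lambda_0+a\pp$. This vector
vanishes at $\pp=\mathbf o$ and is bounded by $C\alpha r$. Using \eqref{eq:phi1},
$|\psi|\le|w|\le r$ and $\alpha/k\le\varepsilon_0/\pi$, we get
\[
 |\Phi-\Phi_0|\le C\frac\alpha k\,\alpha^2r^2\le C\varepsilon_0\alpha^2r^2 .
\]
Choose $\varepsilon_0$ such that $C\varepsilon_0\le c/2$. Then
\eqref{eq:reduction} and \eqref{eq:leading} prove the theorem with
$c_0=\frac c2\min\{a_0,\varepsilon_0\}^2$.
\end{proof}

\section{Lower bound}

We now prove the first two parts of Theorem~\ref{thm:gamma}. The strategy is to
pass to the limit in the measures $e_h\dx x$ and to estimate the singular and the
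absolutely continuous part of the limit separately. The first is controlled by
the cost of a change of parity, the second by the cell problem.

\subsection{Preliminaries}

Let $P_h\in\A$ with $\E_h(P_h)\le C$, and write $\chi_h=\chi_{F(P_h)}$. Let
$e_h^0\ge0$ be given by \eqref{eq:eh} without the second and third terms. Note
that $\xi$ tends to zero faster than any power of $h$. By Young's inequality and
\eqref{eq:f}, for every $\theta\in(0,1)$ and $h$ small enough,
\begin{equation}\label{eq:coercive}
 e_h\ge(1-\theta)e_h^0-C_\theta .
\end{equation}
In particular $\int_\omega e_h^0\le C$. The same inequality gives the existence of
minimizers of $\E_h$ by the direct method.

After extracting a subsequence, $e_h\dx x\rightharpoonup^*\mu$ and
$e_h^0\dx x\rightharpoonup^*\mu^0$ as measures on $\omega$. Letting $\theta\to0$
in \eqref{eq:coercive}, we see that the singular parts with respect to Lebesgue
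measure satisfy $\mu_s\ge\mu_s^0$. Since $e_h$ is bounded from below, we also have
\begin{equation}\label{eq:mass}
 \liminf\E_h(P_h)\ge\mu(\omega).
\end{equation}

We call $x\in\omega$ \emph{good} if $e_h^0(x)\le h^{-1/2}$. The other points form
a set of measure at most $Ch^{1/2}$. At a good point the loop $\Gamma=P_h(x,\cdot)$
satisfies
\begin{equation}\label{eq:good}
 \int_0^1|\Gamma'|^2+\frac{h^2}{\xi^2}f(\Gamma)\dx\zeta\le Ch^{-1/2}.
\end{equation}
By \eqref{eq:f} this yields
$\sup\dist^2(\Gamma,\N)\le2\int_0^1\dist(\Gamma,\N)|\Gamma'|\le C\xi h^{-3/2}$,
which tends to zero. So for small $h$, the number $\chi_h(x)$ is the homotopy
class of $\Pi\circ\Gamma$.

\subsection{Lower bound near disclinations}

The next lemma says that two good fibres of different parity are separated by a
disclination.

\begin{lemma}\label{lem:slice}
There are numbers $\tau_h\to\tau$ such that the following holds for every
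$y\in\R^2$ and almost every $x$. If $[x,x+y]\subset\omega$ and both $x$ and $x+y$
are good, then
\[
 \tau_h|\chi_h(x+y)-\chi_h(x)|\le|y|\int_0^1e_h^0(x+sy)\dx s .
\]
\end{lemma}

\begin{proof}
We may assume $\chi_h(x+y)\ne\chi_h(x)$. In the original variables, consider the
vertical section
\[
 \Sigma=\{(s,z):0<s<|y|,\ 0<z<hd(x+sy/|y|)\}.
\]
For almost every $x$ the restriction of $Q_h$ to $\Sigma$ is in $H^1$, equals
$\mathbf Q(\ee_1)$ on the top and bottom, and has the two fibres as lateral
traces. We extend it to the plane.

Let $\Gamma=P_h(x+y,\cdot)$ and $l=hd(x+y)$. On $(|y|,|y|+h)\times(0,l)$ we
interpolate linearly in $s$ between $\Gamma(z/l)$ and $\Pi\circ\Gamma(z/l)$. Along
the interpolation $f\le C\dist^2(\Gamma,\N)\le Cf(\Gamma)$. By \eqref{eq:good},
the integral of $\frac12|\nabla Q|^2+\xi^{-2}f(Q)$ over this rectangle is at most
$Ch^{-1/2}$. For $s'=s-|y|-h>0$ and $0<z<l+s'$ we use the $\N$-valued map
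$\Pi\circ\Gamma(z/(l+s'))$. Its energy in a fixed disc is at most
$Ch^{-1/2}|\ln h|$. We proceed symmetrically for $s<0$, and give the value
$\mathbf Q(\ee_1)$ to all remaining points.

Fix $R$, depending only on $\omega$ and $d$, such that $\Sigma$ and the two
rectangles lie in $B_{R/2}$. On $\partial B_R$ the extension runs once through
each of the two projected fibres, and is constant otherwise. Exactly one of these
loops is non-contractible. Proposition~\ref{prop:known}.3 gives
\[
 \frac h{s_*^2}\int_\Sigma\frac12|\nabla Q_h|^2+\frac1{\xi^2}f(Q_h)
 \ge\frac\pi2h|\ln\xi|-Ch^{1/2}|\ln h|=:\tau_h .
\]
The left hand side is at most $|y|\int_0^1e_h^0(x+sy)\dx s$.
\end{proof}

\begin{proposition}\label{prop:line}
Along a subsequence $\chi_h\to\chi_F$ in $L^1(\omega)$, where $F$ has finite
perimeter, and $\mu_s\ge\tau|D\chi_F|$.
\end{proposition}

\begin{proof}
Let $0\le\eta\in C_c(\omega)$ and $|y|<\dist(\operatorname{supp}\eta,\partial\omega)$.
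Integrating Lemma~\ref{lem:slice} yields
\[
 \tau_h\int\eta\,|\chi_h(x+y)-\chi_h(x)|\dx x
 \le|y|\int_0^1\!\!\int\eta(x-sy)\,e_h^0(x)\dx x\dx s+C\|\eta\|_\infty h^{1/2}.
\]
The right hand side is at most $C_\eta(|y|+h^{1/2})$. The Kolmogorov-Riesz theorem
gives compactness in $L^1_{\rm loc}(\omega)$, hence in $L^1(\omega)$ because
$0\le\chi_h\le1$.

We let $h\to0$, divide by $|y|$, and let $y\to0$ in a fixed direction $e$. This
shows that $\tau|D_e\chi_F|\le\mu^0$ as measures. In particular
$\chi_F\in BV(\omega)$. If $\nu$ is the normal to $F$, then
$|D_e\chi_F|=|\nu\cdot e|\,|D\chi_F|$. Using a countable dense set of directions
we get $\tau|D\chi_F|\le\mu^0$. As $|D\chi_F|$ is singular,
$\tau|D\chi_F|\le\mu_s^0\le\mu_s$.
\end{proof}

\subsection{Lower bound away from disclinations}

In view of Corollary~\ref{cor:min} we keep track of the distance to the helix.
Fix $a_0\in(0,\pi)$. With $Z_m$ as in \eqref{eq:Zm}, let
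\[
 \rho_h(x)=\sum_{m\ge1}\chi_{Z_m}(x)\int_0^1
 \min\big\{|P_h(x,\zeta)-\mathbf Q(\nn_m(\zeta))|^2,1\big\}\dx\zeta\in[0,1].
\]
Only finitely many $Z_m$ are non-empty. We may assume that
$\rho_h\rightharpoonup^*\rho$ in $L^\infty(\omega)$.

\begin{proposition}\label{prop:bulk}
There is $c_1>0$ such that
$\frac{\mathrm d\mu}{\mathrm dx}\ge W_{\chi_F}(d)+c_1\rho$ almost everywhere.
\end{proposition}

\begin{proof}
Let $x_0$ be a Lebesgue point of $\chi_F$, of $\rho$ and of all $\chi_{Z_m}$, at
which $\mu$ has a finite derivative. Put $t=d(x_0)$, $\sigma=\chi_F(x_0)$ and
$M=\frac{\mathrm d\mu}{\mathrm dx}(x_0)-c_1\rho(x_0)$, where $c_1\le1$ is chosen
below. Fix $L\ge16$.

\textit{Step 1 (Choice of a column):}
Choose squares $S_j$ centred at $x_0$, of side $r_j\to0$, with
$|\mu|(\partial S_j)=0$. By a diagonal argument there is a subsequence $h_j\ll r_j$
such that
\[
 \fint_{S_j}e_{h_j}-c_1\rho_{h_j}\to M,\qquad
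 \fint_{S_j}b_j\le\epsilon_j\to0,
\]
where $\epsilon_j>0$ and
$b_j=|\chi_{h_j}-\sigma|+\sum_m|\chi_{Z_m}-\chi_{Z_m}(x_0)|$. Disjoint squares of
side $Lth_j$ fill $S_j$ up to a vanishing fraction of its area. The function
$e_{h_j}-c_1\rho_{h_j}+\epsilon_j^{-1/2}b_j$ is bounded from below. Hence one of
these squares, $T_j=x_j+th_j(0,L)^2$, satisfies
\begin{equation}\label{eq:tile}
 \fint_{T_j}e_{h_j}-c_1\rho_{h_j}+\epsilon_j^{-1/2}b_j\le M+o(1).
\end{equation}
In particular $\fint_{T_j}b_j\to0$, and $\fint_{T_j}e_{h_j}^0$ is bounded by
\eqref{eq:coercive}.

\textit{Step 2 (Passage to a director field):}
Let $U_j(y,\zeta)=P_{h_j}(x_j+th_jy,\zeta)$ on $C_L$. By \eqref{eq:gradh},
$\nabla_{h_j}P_{h_j}$ is obtained from $\nabla U_j$ by a linear map which tends
uniformly to the identity. So $U_j$ is bounded in $H^1(C_L)$, and
$\int f(U_j)\le C\xi^2/h_j^2\to0$. Along a subsequence $U_j$ converges, weakly in
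$H^1$ and strongly in $L^2$, to an $\N$-valued map. By
Proposition~\ref{prop:known}.1 this map is $\mathbf Q(\nn)$ with
$\nn\in H^1(C_L,\Sph^2)$.

On each plate the trace of $\nn$ belongs to $H^{1/2}$ and takes the values
$\pm\ee_1$, so it is constant \cite{Br}. After a change of sign, $\nn$ has some
parity $\sigma'$. Moreover
\[
 \int_{(0,L)^2}\sup_\zeta|U_j-\mathbf Q(\nn)|^2\dx y
 \le2\|U_j-\mathbf Q(\nn)\|_2\,\|\partial_\zeta(U_j-\mathbf Q(\nn))\|_2\to0 .
\]
Along a further subsequence almost every fibre converges uniformly. Thus
$\chi_{h_j}(x_j+th_jy)\to\sigma'$ for almost every $y$. Since $\fint_{T_j}b_j\to0$,
we conclude that $\sigma'=\sigma$.

The chiral term passes to the limit and the Dirichlet term is lower
semicontinuous. Therefore
\begin{equation}\label{eq:lsc}
 \liminf\fint_{T_j}e_{h_j}\ge\frac1tJ_t(\nn).
\end{equation}
By \eqref{eq:tile} we have $J_t(\nn)\le t(M+1)$. So $\fint|\nabla\nn|^2$ is bounded
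independently of $L$.

\textit{Step 3 (Conclusion):}
Let $\nn'$ be given by Lemma~\ref{lem:glue}. If $x_0$ lies in no $Z_m$, then
$\fint_{T_j}\rho_{h_j}\to0$ and $J_t(\nn)\ge V_\sigma(t)-CL^{-1/2}$. If
$x_0\in Z_m$, then
\[
 \limsup\fint_{T_j}\rho_{h_j}\le\fint|\mathbf Q(\nn)-\mathbf Q(\nn_m)|^2
 \le4s_*^2\fint|\nn-\nn_m|^2,
\]
and Theorem~\ref{thm:helix}, applied to $\nn'$, gives
\[
 J_t(\nn)\ge V_\sigma(t)+c_0\fint|\nn-\nn_m|^2-CL^{-1/2}.
\]
Choose $c_1=\min\{1,c_0/(4s_*^2\max_{\overline\omega}d)\}$. In both cases
\eqref{eq:tile} and \eqref{eq:lsc} imply $M\ge W_\sigma(t)-CL^{-1/2}$. It remains
to let $L\to\infty$.
\end{proof}

\begin{proof}[Proof of parts 1 and 2 of Theorem~\ref{thm:gamma}]
Compactness is contained in Proposition~\ref{prop:line}. For the lower bound we
pass to a subsequence which realizes the liminf, and we may assume that this is
finite. Propositions~\ref{prop:line} and~\ref{prop:bulk} give
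\begin{equation}\label{eq:mu}
 \mu\ge\big(W_{\chi_F}(d)+c_1\rho\big)\dx x+\tau|D\chi_F| .
\end{equation}
We conclude by \eqref{eq:mass}.
\end{proof}

\section{Upper bound}

The recovery sequence consists of a thin layer along $\partial F$, which contains
the disclination, and of small columns carrying almost optimal solutions of the
cell problem. All pieces are joined along the profiles $\mathbf Q(\nn_0)$ and
$\mathbf Q(\nn_1)$.

\begin{proof}[Proof of part 3 of Theorem~\ref{thm:gamma}]
By Proposition~\ref{prop:known}.4 and a diagonal argument, it suffices to consider
$F=G\cap\omega$ with $G$ smooth and open. For each $\theta>0$ we construct $P_h$
with $\chi_{F(P_h)}\to\chi_F$ and
\begin{equation}\label{eq:ub}
 \limsup\E_h(P_h)\le\int_\omega W_{\chi_F}(d)\dx x
 +\tau\,\mathcal H^1(\partial G\cap\overline\omega)+C\theta .
\end{equation}

\textit{Step 1 (Construction near $\partial G$):}
Let $S=[-1,1]\times[0,1]$, and let $(r,\vartheta)$ be polar coordinates centred at
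$(0,\frac12)$. Consider the map $\partial S\to\Sph^1$ which equals $e^{2\pi i\zeta}$
on the right side and $1$ on the other three sides. It has degree one. So it has
an $\Sph^1$-valued extension to $S\setminus\{r=0\}$ which equals $e^{i\vartheta}$
for $r\le\frac14$ and is Lipschitz for $r\ge\frac14$. We compose this extension
with the map $e^{2i\phi}\mapsto\mathbf Q((\cos\phi,\sin\phi,0))$ and multiply by
$\min\{1,rh/\xi\}$.

The resulting map $U_h:S\to\Sym$ is bounded. It equals $\mathbf Q(\nn_1)$ on the
right side and $\mathbf Q(\nn_0)=\mathbf Q(\ee_1)$ on the other sides. For
$\xi/h<r<\frac14$ we have $\frac12|\nabla U_h|^2=s_*^2/(4r^2)$. Hence
\[
 \int_S\frac12|\nabla U_h|^2\le\frac\pi2s_*^2\ln\frac h\xi+C,\qquad
 \int_S|\nabla U_h|+\frac{h^2}{\xi^2}f(U_h)\le C .
\]
Let $\varrho$ be the signed distance to $\partial G$, positive in $G$. On the layer
$Y_h=\{x\in\omega:|\varrho(x)|<hd(x)\}$ we set
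\[
 P_h(x,\zeta)=U_h\Big(\frac{\varrho(x)}{hd(x)},\zeta\Big).
\]
By \eqref{eq:gradh}, $|\nabla_hP_h|\le(1+Ch)|\nabla U_h|$. In the coordinates given
by the nearest point on $\partial G$ and $y=\varrho/(hd)$, the area element is
$(1+O(h))\,hd\dx y\dx{\mathcal H^1}$. Therefore
\[
 \limsup\int_{Y_h}e_h\dx x\le\tau\,\mathcal H^1(\partial G\cap\overline\omega).
\]

\textit{Step 2 (Construction away from $\partial G$):}
Choose finitely many disjoint squares $S_i\Subset\omega\setminus\partial G$ which
cover $\omega$ up to a set of measure $\theta$. We take them so small that $d$,
$W_0(d)$ and $W_1(d)$ oscillate by less than $\theta$ on each of them. Let $t^i$ be
a value of $d$ on $S_i$, and let $\sigma_i$ be the value of $\chi_F$ there.

Apply Lemma~\ref{lem:glue} to a large number of periods of an almost optimal
field. This gives $L_i$ and $\nn^i\in\A_{\sigma_i}(L_i)$ with
$\nn^i=\nn_{\sigma_i}$ on $\partial C_{L_i}$ and
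$J_{t^i}(\nn^i)\le V_{\sigma_i}(t^i)+\theta$. Since $V_\sigma\le\pi^2$, the averages
$\fint|\nabla\nn^i|^2$ are bounded independently of $i$ and $\theta\le1$.

We fill $S_i$, up to an area which vanishes with $h$, by disjoint squares
$T=x_T+t^ih(0,L_i)^2$. On each of them we put
\[
 P_h(x,\zeta)=\mathbf Q\Big(\nn^i\Big(\frac{x-x_T}{t^ih},\zeta\Big)\Big).
\]
By \eqref{eq:gradh} and \eqref{eq:eh},
$\fint_Te_h\le W_{\sigma_i}(t^i)+C(\theta+h)$. On the rest of $\omega\setminus Y_h$
we put $P_h=\mathbf Q(\nn_{\chi_F(x)}(\zeta))$. This set has measure at most
$\theta+o(1)$, and $e_h\le C$ on it.

The pieces match along their interfaces, so $P_h\in\A$. The sets $F(P_h)$ and $F$
agree almost everywhere outside $Y_h$. Adding the three contributions gives
\eqref{eq:ub}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:min}]
By Theorem~\ref{thm:gamma}, along a subsequence $\chi_{F(P_h)}\to\chi_F$, the set
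$F$ minimizes $\E_0$, and $\E_h(P_h)\to\E_0(F)$. By \eqref{eq:mass} we have
$\mu(\omega)\le\E_0(F)$. Hence \eqref{eq:mu} is an equality and $\rho=0$. This
identifies $\mu$ and shows that $P_h\to\mathbf Q(\nn_m)$ in measure on
$Z_m\times(0,1)$. By \eqref{eq:f} the sequence $P_h$ is bounded in $L^4$, so the
convergence holds in $L^2$.
\end{proof}

\section{Limit problem and transition to thick lines}

In this last section we minimize $\E_0$ in the wedge. We first find the
thicknesses at which the two parities have the same energy. Then we compare the
energy saved by a line with its cost $\tau$.

\begin{lemma}\label{lem:zeros}
For every $m\ge0$, the function $V_m-V_{m+1}$ has exactly one zero $t_m$ in
$[\pi m,\pi(m+1)]$. In this interval it is negative before $t_m$ and positive
after it. The numbers $t_m$ satisfy \eqref{eq:cano}.
\end{lemma}

\begin{proof}
For $\delta\in[0,\pi]$ let $U_+(\delta)=V_m(\pi m+\delta)$ and
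$U_-(\delta)=V_{m+1}(\pi(m+1)-\delta)$. We have to study
$H(\delta)=U_+(\delta)-U_-(\pi-\delta)$.

If $\delta\le\frac\pi2-\frac1{10}$, then $\delta<1.48<2\cos(\delta/2)$.
Proposition~\ref{prop:cell}.1 gives $H(\delta)\le\delta^2-4\cos^2(\delta/2)<0$. In
the same way $H>0$ for $\delta\ge\frac\pi2+\frac1{10}$.

Now let $|\delta-\frac\pi2|\le\frac1{10}$. The functions
$G_\pm(\delta)=U_\pm(\delta)-\delta^2$ are concave, and
$-\delta^4/12\le G_\pm(\delta)\le0$ on $[0,\pi]$. At points of differentiability,
\[
 G_\pm'(\delta)\ge\frac{G_\pm(4\delta/3)-G_\pm(\delta)}{\delta/3}
 \ge-\frac{64}{81}\delta^3 .
\]
We have $\delta^3+(\pi-\delta)^3=\frac{\pi^3}4+3\pi(\delta-\frac\pi2)^2<\frac52\pi$.
It follows that $H'\ge2\pi-\frac{160}{81}\pi>0$ almost everywhere. So $H$ has
exactly one zero, and this zero is at distance less than $\frac1{10}$ from
$\frac\pi2$.

It equals $\frac\pi2$ for $m=0$ by Proposition~\ref{prop:cell}.3. The same holds
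for all large $m$ by Theorem~\ref{thm:helix} with $a_0=\frac\pi2$.
\end{proof}

Let $t_{-1}=d_0$. On the \emph{zone} $I_m=(t_{m-1},t_m)$ the parity $m$ is strictly
cheaper than the other one. We denote by
\[
 g_m=\int_{I_m}W_{m+1}-W_m\dx t>0
\]
the energy saved by using it.

\begin{lemma}\label{lem:gain}
The series $\ell_m=g_{m+1}-g_{m+2}+g_{m+3}-\dots$ converges, and as $m\to\infty$
\[
 m\,g_m\to\frac{\pi^2}2,\qquad m\,\ell_m\to\frac{\pi^2}4 .
\]
\end{lemma}

\begin{proof}
For $m>m_0$ we have $I_m=\pi m+(-\frac\pi2,\frac\pi2)$. Fix $s$ with
$0<|s|<\frac\pi2$. Theorem~\ref{thm:helix}, with $a_0=\pi-|s|$, shows that for all
large $m$
\[
 V_m(\pi m+s)=s^2,\qquad V_{m+1}(\pi m+s)=(\pi-|s|)^2 .
\]
Since $0\le V_\sigma\le\pi^2$, dominated convergence gives
\[
 m\,g_m\to\frac1\pi\int_{-\pi/2}^{\pi/2}(\pi-|s|)^2-s^2\dx s=\frac{\pi^2}2 .
\]
By Proposition~\ref{prop:cell}.4, the sequences $\int_{I_m}W_{m+1}$ and
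$\int_{I_m}W_m$ are non-increasing for $m>m_0$. They are non-negative and bounded
by $C/m$. Hence the alternating series converges, and its tail from the index $j$
on is at most $C/j$ in absolute value.

Fix an integer $N$. By the asymptotics of $g_m$, the first $2Nm$ terms of $\ell_m$
add up to
\[
 \frac{\pi^2}{4m}\Big(1-\frac1{2N+1}\Big)+o\Big(\frac1m\Big).
\]
The remaining terms contribute at most $C/(Nm)$. We let $m\to\infty$ and then
$N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wedge}]
For $\sigma\in BV((d_0,d_1),\{0,1\})$ let
\[
 E(\sigma)=\int_{d_0}^{d_1}W_{\sigma(t)}(t)\dx t+\tau\,\#\{\text{jumps of }\sigma\}.
\]
Since $|D\chi_F|\ge|D_1\chi_F|$, we have
$\E_0(F)\ge\int_0^1E(\chi_F(\cdot,x_2))\dx{x_2}$. Equality holds if and only if
$D_2\chi_F=0$. A minimizer is therefore of the form $\chi_F=\sigma(x_1)$, where
$\sigma$ minimizes $E$.

A small displacement of a jump cannot decrease $E$. By Lemma~\ref{lem:zeros}, the
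jump then lies at some $t_m$, with $\sigma\equiv m\bmod2$ on its left. This proves
the first claim.

In particular $\sigma$ is constant on each zone. If it has the wrong parity on
$I_m\subset(d_0,d_1)$, then changing it there saves $g_m$ and creates at most two
jumps. Thus
\begin{equation}\label{eq:flip}
 g_m>2\tau\quad\Longrightarrow\quad\sigma\equiv m\bmod2\ \text{ on }I_m .
\end{equation}
The same holds for the last, possibly truncated, zone with its own positive gain.
This proves the second claim.

We turn to the third. By definition, $\tau=\pi^2/(4m_c)$. Lemma~\ref{lem:gain}
shows that for small $\beta$ we have $g_m>2\tau$ for all $m\le(1-\theta)m_c+1$. By
\eqref{eq:flip}, $\sigma$ jumps at every $t_m$ with $m\le(1-\theta)m_c$.

To exclude distant jumps, note that $\ell_m=\int_{t_m}^\infty W_m-W_{m+1}\dx t$ as
an improper integral. Let $\sigma$ be any function as in the first claim, with
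jumps at $t_{m_1}<\dots<t_{m_N}$. Integration by parts gives
\begin{equation}\label{eq:chain}
 E(\sigma)=B+\sum_{j=1}^N(\tau-\ell_{m_j}),
\end{equation}
where $B$ depends on $\sigma$ only through its values at the two ends of the
interval. Put $m_*=(1+\theta/2)m_c$. By Lemma~\ref{lem:gain}, for small $\beta$,
\[
 \ell_m<\tau\ \text{ if }m\ge m_*,\qquad
 \ell_{m'}>\ell_m\ \text{ if }m_*\le m'\le m_*+2<(1+\theta)m_c\le m .
\]
Suppose that the minimizer has two jumps of index at least $m_*$. Then it has two
consecutive ones, and removing both decreases \eqref{eq:chain}. So there is at
most one such jump. If its index $m$ were at least $(1+\theta)m_c$, we could move
it to $t_{m'}$, where $m'\in[m_*,m_*+2]$ and $m'\equiv m\bmod2$. It would cross no
other jump, and \eqref{eq:chain} would again decrease. This contradiction finishes
the proof.
\end{proof}

We close by describing the minimizers of the Landau-de Gennes energy in a wedge,
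as given by Theorem~\ref{thm:wedge} and Corollary~\ref{cor:min}. The limit $h\to0$
is taken first, and $\beta$ is small.
\begin{enumerate}
\item In the thin part, a straight line carrying the energy $\tau$ per unit length
lies at each $x_1=t_m$. For $m\ge1$ the minimizers converge to the helix with $m$
half turns in the middle of the zone $I_m$, and on the whole zone if $m$ is large.
The value $t_m=(m+\frac12)\pi$ is Cano's thickness $(m+\frac12)\frac p2$.
\item In the thick part the parity is constant. For any $a_0<\pi$, the minimizers
converge to $\mathbf Q(\nn_m)$ on $\{|x_1-\pi m|\le a_0\}$ for all large $m$ of
this parity. Across the short gaps between these strips the number of half turns
increases by two, and the limit energy has no singular part. This is how the thick
lines appear in the limit. Their inner structure is not resolved at this scale.
\item The transition takes place after $(1+o(1))\,m_c$ thin lines. For a wedge of
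slope $h$, this corresponds to the physical thickness
\[
 m_c\,\frac p2\simeq\frac{\pi p}{4h|\ln\xi|}.
\]
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{ACS} F.~Alouges, A.~Chambolle, D.~Stantejsky. The Saturn ring effect in
nematic liquid crystals with external field: effective energy and hysteresis.
\emph{Arch. Ration. Mech. Anal.} 241 (2021).

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara. \emph{Functions of Bounded
Variation and Free Discontinuity Problems}. Oxford University Press, 2000.

\bibitem{BM} J.-F.~Babadjian, V.~Millot. Homogenization of variational problems in
manifold valued Sobolev spaces. \emph{ESAIM Control Optim. Calc. Var.} 16 (2010).

\bibitem{BZ} J.~M.~Ball, A.~Zarnescu. Orientability and energy minimization in
liquid crystal models. \emph{Arch. Ration. Mech. Anal.} 202 (2011).

\bibitem{Be1} S.~Bedford. Global minimisers of cholesteric liquid crystal systems.
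arXiv:1411.3599.

\bibitem{Be2} S.~Bedford. Function spaces for liquid crystals. arXiv:1411.5297.

\bibitem{Br} H.~Brezis. How to recognize constant functions. Connections with
Sobolev spaces. \emph{Russian Math. Surveys} 57 (2002).

\bibitem{Can} G.~Canevari. Line defects in the small elastic constant limit of a
three-dimensional Landau-de Gennes model. \emph{Arch. Ration. Mech. Anal.} 223
(2017).

\bibitem{Cano} R.~Cano. Interpr\'etation des discontinuit\'es de Grandjean.
\emph{Bull. Soc. Fr. Min\'eral. Cristallogr.} 91 (1968).

\bibitem{dGP} P.-G.~de Gennes, J.~Prost. \emph{The Physics of Liquid Crystals}.
Second edition, Clarendon Press, 1993.

\bibitem{DKMO} A.~DeSimone, R.~V.~Kohn, S.~M\"uller, F.~Otto. A compactness result
in the gradient theory of phase transitions. \emph{Proc. Roy. Soc. Edinburgh
Sect. A} 131 (2001).

\bibitem{FM} I.~Fonseca, S.~M\"uller. Quasi-convex integrands and lower
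semicontinuity in $L^1$. \emph{SIAM J. Math. Anal.} 23 (1992).

\bibitem{GMS} D.~Golovaty, J.~A.~Montero, P.~Sternberg. Dimension reduction for the
Landau-de Gennes model in planar nematic thin films. \emph{J. Nonlinear Sci.} 25
(2015).

\bibitem{GNS} D.~Golovaty, M.~Novack, P.~Sternberg. A one-dimensional variational
problem for cholesteric liquid crystals with disparate elastic constants.
arXiv:2008.04492.

\bibitem{Gr} F.~Grandjean. \emph{C. R. Acad. Sci. Paris} 172 (1921), 71--74.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer, F.-H.~Lin. Stable defects of minimizers of
constrained variational principles. \emph{Ann. Inst. H. Poincar\'e Anal. Non
Lin\'eaire} 5 (1988).

\bibitem{KS} A.~D.~Kiselev, T.~J.~Sluckin. Twist of cholesteric liquid crystal
cells: stability of helical structures and anchoring energy effects.
\emph{Phys. Rev. E} 71 (2005).

\bibitem{KF} M.~Kl\'eman, J.~Friedel. Lignes de dislocation dans les
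cholest\'eriques. \emph{J. Phys. Colloques} 30 (1969).

\bibitem{No} M.~Novack. Dimension reduction for the Landau-de Gennes model: the
vanishing nematic correlation length limit. arXiv:1801.04477.

\bibitem{SL} I.~I.~Smalyukh, O.~D.~Lavrentovich. Three-dimensional director
structures of defects in Grandjean-Cano wedges of cholesteric liquid crystals
studied by fluorescence confocal polarizing microscopy. \emph{Phys. Rev. E} 66
(2002), 051703.

\end{thebibliography}
\end{document}
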